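\documentclass[a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tAut}{tAut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\sdiv}{\mathsf{div}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ass}{\mathbf{Ass}}
\newcommand{\SolKV}{\mathrm{SolKV}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\texp}{\theta_{\mathrm{exp}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
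\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\large\scshape}{\thesection.}{3pt}{}

\title{\bfseries A Short Construction of Kashiwara--Vergne Associators\\ from Drinfeld Associators in Higher Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taniguchi showed that a genus $g$ Drinfeld associator in the sense of Gonzalez yields a solution to the genus $g$ Kashiwara--Vergne (KV) equations and a formality morphism for the Goldman--Turaev Lie bialgebra. We give a short proof in which the KV equations are verified directly and no loop operation is computed. The second KV equation concerns the log-determinant of a Fox Jacobian. Modulo linear terms, this quantity does not depend on the free basis of the fundamental group, so it is fixed by braids, and invariance under the motion of one extra puncture forces the equation. The linear terms are accounted for by the framing.
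\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification: 17B01, 18M75, 20F36, 20F40, 57K20.}

\section{Introduction}

A \textit{Drinfeld associator} \cite{drinfeld} produces a solution to the \textit{Kashiwara--Vergne (KV) equations} \cite{kv}. This is a theorem of Alekseev--Torossian \cite{at}. Alekseev--Enriquez--Torossian \cite{aet} then obtained the solution by restricting the associator to a free subgroup of a pure braid group.

Both notions have been extended to surfaces. Alekseev--Kawazumi--Kuno--Naef \cite{akkn} attached KV equations to a framed surface $\Sigma_{g,n+1}$ of genus $g$ with $n+1$ boundary components, and showed that they govern the formality of its Goldman--Turaev Lie bialgebra. We write $\SolKV_{g,n+1}$ for the set of their solutions, the \textit{KV associators}, and $\Form_{g,n+1}$ for the set of formality morphisms. In both sets the framing is part of the data. Gonzalez \cite{gonzalez} defined genus $g$ associators by means of framed braids on a closed surface, and these \textit{Gonzalez--Drinfeld associators} are now known to exist over $\mathbb{C}$ in every genus \cite{tan2}. We write $\Ass'_g$ for the set of normalised ones.\\

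The two extensions were connected by Taniguchi \cite{tan}. The aim of this paper is a short proof of his result.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $g,n\geq 0$ and $f\in\KK^n$. Restricting an associator to the motions of a single strand defines maps $\tilde I^f_{g,n+1}$ and $I^f_{g,n+1}$ which fit into the commutative diagram
\[\begin{tikzcd}[cramped]
\Ass'_g \arrow[r,"\tilde I^f_{g,n+1}"]\arrow[rd,"I^f_{g,n+1}"'] & \SolKV_{g,n+1}\arrow[d]\\
& \Form_{g,n+1}.
\end{tikzcd}\]
\end{theorem*}

\noindent The maps, including the framing they produce, are those of \cite{tan}. The other two theorems of that paper follow quickly: $\tilde I^f_{g,n+1}$ is equivariant for the genus $g$ Grothendieck--Teichm\"uller group (Theorem \ref{thm:equiv}), and in genus $1$ the framing is constant away from the punctures (Theorem \ref{thm:torus}).

The earlier proofs start from the diagonal arrow. Following Massuyeau \cite{mas} in genus $0$, Taniguchi expresses the intersection and self-intersection operations through braids and computes their images under the associator. He then lifts to $\SolKV_{g,n+1}$ by the implication from formality to the KV equations in \cite{akkn}. He also needs an exactness lemma, whose verification is the longest part of his paper. As reported in \cite{tan}, Naef has an independent proof through a cohomological description of the Lie bialgebra. Navarro-Betancourt \cite{navarro} treats the graded Grothendieck--Teichm\"uller groups by such a method, using Fox pairings, quasi-derivations and relative Lie algebra cohomology.

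We start from the horizontal arrow instead. The first KV equation is immediate, and the second is proved in three steps.
\begin{enumerate}[(1)]
\item An expansion of a free group has a \textit{torsion}, the log-determinant of its Fox Jacobian. Modulo linear terms it is independent of the free basis, and it is the quantity constrained by the second KV equation.
\item A braid only changes the free basis. Hence the torsion of the expansion given by an associator is invariant under infinitesimal braids. Invariance under the motion of one extra puncture, taken to first order, gives the equation in all weights $\geq 2$.
\item In weight $1$, the equation follows by doubling a simple loop.
\end{enumerate}
The exactness lemma also becomes short, because the associator itself transports freeness from the group to the Lie algebra. The construction of the horizontal arrow uses only classical facts about free groups, configuration spaces and Malcev completions. The vertical arrow is the theorem of \cite{akkn} that is also used in \cite{tan}, and we need only its direction from the KV equations to formality.

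Several ingredients have precedents. The action of braids on the free group is the main tool of \cite{aet}, where the Jacobian equation in genus $0$ is reached by a cohomological argument. That the log-determinant of a Fox Jacobian integrates the divergence is due to Massuyeau--Sakasai \cite{ms}, building on Morita \cite{morita}; see \cite{nss} for its reading as a torsion. Independence of the basis is a variant of the uniqueness theorem for the divergence in \cite{akkn}. Lemma \ref{lem:centre} is close to the determination of the centre of the necklace Lie algebra \cite{cbeg,akkn}, and Lemma \ref{lem:simple} is a form of the calculation in Section 7 of \cite{tan}. All of these are proved here in the form we need. The new point is step (2).\\

\noindent\textbf{Organisation of the paper.} Sections \ref{sec:gd} and \ref{sec:kv} recall the two kinds of associators. Section \ref{sec:main} gives the construction. The second KV equation is proved in weights $\geq 2$ in Section \ref{sec:torsion} and in weight $1$ in Section \ref{sec:framing}. Section \ref{sec:cons} treats equivariance and genus $1$. Section \ref{sec:proof} proves the exactness lemma.\\

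\noindent\textbf{Conventions.} The ground field $\KK$ has characteristic zero. Graded objects are completed, linear maps between them are continuous, and $P_m$ is the component of weight $m$ of an element $P$. The Malcev completion of a group $G$ over $\KK$ is $\widehat G$. Paths and braids are composed from left to right.

\section{Genus $g$ Gonzalez--Drinfeld Associators}\label{sec:gd}

We follow \cite{gonzalez}, with the corrections made in Section 2 of \cite{tan}. Let $\Sigma_g$ be the closed oriented surface of genus $g$, with an embedded disk $D$. A parenthesised permutation $q$ of a finite set $I$ is drawn as a row of labelled points in $D$, each with a unit tangent vector. These are the objects of $\mathbf{PaB}^f_g$, and the morphisms are the framed braids on $\Sigma_g$ that respect the labels. Thus $B_q=\mathrm{End}(q)$ is the framed pure braid group.

We write $\rho_i$ for the full turn of the tangent vector at $i$, which is central in $B_q$. If $(i\,j)$ is an innermost parenthesis, $\sigma_{ij}$ is the full twist of these two strands. Both are taken clockwise. Doubling the strand of $\rho_k$ into $(i\,j)$ gives $\sigma_{ij}\rho_i\rho_j$.

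\begin{definition}
The Lie algebra $\ft_I=\ft^f_{g,I}$ has generators $x_i^a,y_i^a$ of weight $1$ and $t_{ij}=t_{ji}$ of weight $2$, for $i,j\in I$ and $1\leq a\leq g$. The relations are
\begin{align}
&[x_i^a,y_j^b]=\delta_{ab}t_{ij},\quad [x_i^a,x_j^b]=[y_i^a,y_j^b]=0 &&(i\neq j),\notag\\
&[x_k^a,t_{ij}]=[y_k^a,t_{ij}]=[t_{ij},t_{ik}+t_{jk}]=0 &&(k\notin\{i,j\}),\notag\\
&[t_{ij},t_{kl}]=0 &&(\{i,j\}\cap\{k,l\}=\varnothing),\notag\\
&[x_i^a+x_j^a,t_{ij}]=[y_i^a+y_j^a,t_{ij}]=0,\notag\\
&\textstyle\sum_a[x_i^a,y_i^a]+\sum_{j\neq i}t_{ij}=(g-1)t_{ii}.\label{eq:surface}
\end{align}
\end{definition}

In particular each $t_{ii}$ is central. Deleting the strand $k$ is the map $\varepsilon^k$ that kills every generator carrying the index $k$. Doubling $k$ into $(i\,j)$ replaces each occurrence of the index $k$ by a sum over $i$ and $j$; for example, $t_{kk}\mapsto t_{ii}+2t_{ij}+t_{jj}$. The enveloping algebras of the $\ft_I$ are the morphism spaces of $\mathbf{PaCD}^f_g$.

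A \textit{genus $g$ Gonzalez--Drinfeld associator} is an object-preserving isomorphism
\[
\vec Z\colon(\widehat{\KK\mathbf{PaB}}{}^f,\widehat{\KK\mathbf{PaB}}{}^f_g)\longrightarrow(\mathbf{PaCD}^f,\mathbf{PaCD}^f_g)
\]
of pairs consisting of an operad and a module in complete Hopf groupoids, where the operads are the versions for the disk. We always take the coupling constant to be $1$. Then $\vec Z$ assigns an element $\vec Z(b)\in\exp\ft_I$ to each framed braid $b$, multiplicatively and compatibly with relabelling. We use only the following parts of the definition.
\begin{enumerate}[({A}1)]
\item For each object $q$, it induces an isomorphism $\widehat{\KK B_q}\cong U(\ft_I)$, and so $\widehat B_q\cong\exp\ft_I$.
\item It commutes with deleting a strand and with doubling a strand.
\item If $b$ is supported in $D$, then $\log\vec Z(b)$ has weight $\geq2$. Moreover, $\vec Z(\sigma_{ij})=e^{t_{ij}}$ and $\vec Z(\rho_i)=e^{t_{ii}/2}$.
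\end{enumerate}

\section{Genus $g$ Kashiwara--Vergne Associators}\label{sec:kv}

Let $\Sigma=\Sigma_{g,n+1}$ be the complement in $\Sigma_g$ of small disks around the points $1,\dots,n,0$. The base point $*$ is next to $0$, and we regard it as lying on the boundary $\partial_0\Sigma$. Put $\pi=\pi_1(\Sigma,*)$, and let $\vec\pi$ be the fundamental group of the unit tangent bundle. Then $\vec\pi\cong\pi\times\mathbb{Z}$, where the second factor is generated by $\rho_*$.

Fix a standard free basis $\mathcal{C}=(\alpha_a,\beta_a,\gamma_j)$ of $\pi$ consisting of simple loops. The loop $\gamma_j$ runs clockwise around $j$, and
\[
\gamma_0=\textstyle\prod_{a=1}^g\alpha_a\beta_a\alpha_a^{-1}\beta_a^{-1}\prod_{j=1}^n\gamma_j
\]
runs anticlockwise around $0$. Call a simple loop \textit{clockwise} if, looking from $*$ into $\Sigma$, its start lies to the left of its end. The word $\gamma_0$ dictates that the ends belonging to the $a$-th handle appear from left to right as: start of $\alpha_a$, end of $\beta_a$, end of $\alpha_a$, start of $\beta_a$. So $\alpha_a$, $\beta_a^{-1}$ and $\gamma_j$ are clockwise.

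A \textit{$\KK$-framing} is a homomorphism $\fr\colon\vec\pi\to\KK$ with $\fr(\rho_*)=-1$. For a simple loop $\gamma$, let $\vec\gamma\in\vec\pi$ be its lift by the velocity vector of the smoothed closed curve. We put $\rot(\gamma)=\fr(\vec\gamma)$ and $c_j=\rot(\gamma_j)$. Note that $\rot(\gamma^{-1})=-\rot(\gamma)$.

\begin{definition}\
\begin{itemize}
\item $L$ is the free Lie algebra on $x_a,y_a$ of weight $1$ and $z_j$ of weight $2$, for $1\leq a\leq g$ and $1\leq j\leq n$. The letter $w$ runs over these generators. Put $V=L_1$, $A=U(L)$ and $|A|=A/[A,A]$, and identify $|A|_1$ with $V$.
\item $H\subset|A|$ is the span of the $|w|$. It is the image of $L$, so every derivation or automorphism of $L$ preserves it.
\item The Fox derivatives $d_w\colon A\to A$ are defined by $P=P_0+\sum_wd_w(P)\,w$.
\item $\Der^+(L)$ consists of the derivations of positive weight, and $\Aut^+(L)=\exp\Der^+(L)$. The divergence $\sdiv(u)=\sum_w|d_wu(w)|$ is a $1$-cocycle on $\Der^+(L)$. It integrates to the $1$-cocycle $\sj(e^u)=\frac{e^u-1}{u}\,\sdiv(u)$ on $\Aut^+(L)$.
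\item $\tAut^+(L)$ consists of the tuples $\tilde F=(F;g_1,\dots,g_n)$ with $F\in\Aut^+(L)$, $g_j\in\exp L$ and $F(z_j)=g_j^{-1}z_jg_j$. The product is $(F;g_j)(G;k_j)=(FG;g_jF(k_j))$.
\item $\texp\colon\widehat{\KK\pi}\to A$ sends $\alpha_a,\beta_a,\gamma_j$ to $e^{x_a},e^{y_a},e^{z_j}$. Put $\xi=\log\texp(\gamma_0)$ and $\omega=\sum_a[x_a,y_a]+\sum_jz_j$.
\item With $r(s)=\log\frac{e^s-1}{s}$, put $\mathbf{r}=\sum_a|r(x_a)+r(y_a)|$ and $\mathbf{p}^\fr=\sum_a|\rot(\alpha_a)y_a-\rot(\beta_a)x_a|$.
\item $\cZ=|\omega\KK[[\omega]]|+\sum_j|z_j\KK[[z_j]]|$, a graded subspace of $|A|$.
\end{itemize}
\end{definition}

\begin{definition}[\cite{akkn}]
The set $\SolKV^\fr_{g,n+1}$ consists of the $\tilde F\in\tAut^+(L)$ such that
\begin{align}
&F(\xi)=\omega,\tag{KVI}\\
&\kappa^\fr(\tilde F):=\sj(F)-\textstyle\sum_jc_j|\log g_j|+F(\mathbf{r}-\mathbf{p}^\fr)\in\cZ.\tag{KVII}
\end{align}
\end{definition}

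The first two terms of $\kappa^\fr$ form the cocycle $\sj^\fr_{\mathrm{gr}}$ of \cite{akkn,tan}. In \cite{tan} the equations are written for $\tilde F^{-1}$, and one passes to that form by applying $-F^{-1}$ to (KVII). Since $|\omega|=\sum_j|z_j|$, it does not matter whether the series in $\omega$ is allowed a linear term.

The Goldman bracket and the Turaev cobracket $\delta^\fr$ make $|\widehat{\KK\pi}|$ a filtered Lie bialgebra, whose associated graded is carried by $|A|$. The set $\Form^\fr_{g,n+1}$ consists of the Hopf algebra isomorphisms $\theta\colon\widehat{\KK\pi}\to A$ with $\mathrm{gr}\,\theta=\id$ that induce an isomorphism of these Lie bialgebras. Dropping the superscript $\fr$ means taking the disjoint union over all $\KK$-framings.

\begin{theorem}[\cite{akkn}, the ``if'' part of Theorem 6.27]\label{thm:akkn}
If $\tilde F\in\SolKV^\fr_{g,n+1}$, then $F\circ\texp\in\Form^\fr_{g,n+1}$.
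\end{theorem}

\begin{remark}
The framings in \cite{akkn} have integer values. As in \cite{tan}, we use the theorem for $\KK$-framings. Its proof is an algebraic deduction from a formula expressing $\delta^\fr$ as a divergence. Both sides of that formula are affine in $\fr$, and integral framings are Zariski dense, so the formula and the theorem hold for all $\KK$-framings.
\end{remark}

\section{The Main Construction}\label{sec:main}

Fix an associator $\vec Z$ and put $I=\{1,\dots,n,*,0\}$. Let $\fk$ be the kernel of $\varepsilon^*\colon\ft_I\to\ft_{I\setminus\{*\}}$. The following lemma is proved in Section \ref{sec:proof}.

\begin{lemma}\label{lem:kernel}
Let $q$ be any object labelled by $I$.
\begin{enumerate}[(1)]
\item The assignment $x_a\mapsto x_*^a$, $y_a\mapsto y_*^a$, $z_j\mapsto t_{j*}$ gives an isomorphism $L\oplus\KK t_{**}\cong\fk$.
\item The kernel of $\varepsilon^*$ on $B_q$ is $\vec\pi$, and $\vec Z$ restricts to an isomorphism $\widehat{\vec\pi}\cong\exp\fk$.
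\end{enumerate}
\end{lemma}

Choose a parenthesisation $\ell$ of $1\,2\cdots n$ and take the object $p=(\ell)(*\,0)$. Dividing by $\rho_*$ and $t_{**}$ in the lemma, we get an isomorphism of Hopf algebras
\[
\theta\colon\widehat{\KK\pi}\longrightarrow A,\qquad\text{and we put}\quad F=\theta\circ\texp^{-1}.
\]
We say that $\vec Z\in\Ass'_g$ if $\log\theta(\alpha_a)$ and $\log\theta(\beta_a)$ have weight $1$ parts $x_a$ and $y_a$. By (A2) and (A3) this does not depend on $n$ or $\ell$. We assume it from now on.

Let $p_j$ be the object obtained from $(\ell)\,0$ by replacing $j$ with $(*\,j)$. Choose a braid $\delta_j\colon p_j\to p$, in which only $*$ moves, such that $\gamma_j=\delta_j^{-1}\sigma_{*j}\delta_j$ in $\pi$. Since $\varepsilon^*(\delta_j)$ is an identity morphism, $\vec Z(\delta_j)$ lies in $\exp\fk$. Let $g_j$ be its image in $\exp L$. Then (A3) gives $\theta(\gamma_j)=g_j^{-1}e^{z_j}g_j$. Hence $\mathrm{gr}\,\theta=\id$, and
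\[
\tilde F=(F;g_1,\dots,g_n)\in\tAut^+(L).
\]

For $f\in\KK^n$, let $\varphi_f\colon\fk\to\KK$ be the Lie algebra homomorphism with $x_a,y_a\mapsto0$, $z_j\mapsto f_j$ and $t_{**}\mapsto-2$. By (A3), the formula
\[
\fr_{\vec Z,f}(\vec\alpha)=\varphi_f\big(\log\vec Z(\vec\alpha)\big)\qquad(\vec\alpha\in\vec\pi)
\]
defines a $\KK$-framing. In the notation of \cite{tan}, $\theta$ is $Z_p$, $\tilde F$ is $J(Z)^{-1}$, and the framing is the one of the same name.

\begin{theorem}\label{thm:main}
Let $g,n\geq0$, $f\in\KK^n$ and $\vec Z\in\Ass'_g$, and put $\fr=\fr_{\vec Z,f}$. Then $\tilde F\in\SolKV^\fr_{g,n+1}$ and $\theta\in\Form^\fr_{g,n+1}$. Thus we obtain a map $I^f_{g,n+1}(\vec Z)=(\fr,\theta)$ and its lift $\tilde I^f_{g,n+1}(\vec Z)=(\fr,\tilde F)$.
\end{theorem}

Equation (KVI) can be checked at once. We have $\gamma_0=\sigma_{*0}^{-1}$ in $\pi$, and $-t_{*0}=\omega$ modulo $t_{**}$ by \eqref{eq:surface}. Therefore $\theta(\gamma_0)=e^\omega$, that is, $F(\xi)=\omega$. The next two sections prove (KVII).

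\section{The Torsion of an Expansion}\label{sec:torsion}

For an invertible matrix $M$ over $A$ with constant term $M_0$, put
\[
\ldet M=|\tr\log(M_0^{-1}M)|\in|A|.
\]
The map $|\tr|$ kills commutators, so the Baker--Campbell--Hausdorff formula gives $\ldet(MM')=\ldet M+\ldet M'$. For a block triangular matrix, $\ldet$ is the sum of its values on the diagonal blocks.

\begin{definition}
Let $\vartheta\colon\widehat{\KK\pi}\to A$ be an isomorphism of Hopf algebras and $s=(s_i)$ a free basis of $\pi$. The \textit{torsion} is
\[
T(\vartheta,s)=\ldet M(\vartheta,s),\qquad M(\vartheta,s)=\big(d_w\vartheta(s_i)\big)_{i,w}.
\]
The matrix is invertible because its constant term is the isomorphism induced on abelianisations.
\end{definition}

\begin{lemma}\label{lem:torsion}\
\begin{enumerate}[(1)]
\item The class of $T(\vartheta,s)$ modulo $H$ does not depend on $s$.
\item For $\Psi\in\Aut^+(L)$, we have $T(\Psi\vartheta,s)=\Psi\,T(\vartheta,s)+\sj(\Psi)$.
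\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Nielsen's theorem, two free bases are related by permutations and the moves $s_1\mapsto s_1s_2$ and $s_1\mapsto s_1^{-1}$. A permutation permutes the rows, and the first move adds $\vartheta(s_1)$ times the second row to the first. Neither changes $\ldet$. The second move multiplies the first row on the left by $-\vartheta(s_1)^{-1}$. This changes $\ldet$ by $-|\log\vartheta(s_1)|$, which lies in $H$ since $\vartheta(s_1)$ is group-like.

(2) Put $M(\Psi)=(d_{w'}\Psi(w))_{w,w'}$. The definition of $d_w$ gives the chain rules
\[
M(\Psi\vartheta,s)=\Psi(M(\vartheta,s))\,M(\Psi),\qquad M(\Psi\Psi')=\Psi(M(\Psi'))\,M(\Psi).
\]
By the first, it suffices to show that $\ldet M(e^u)=\sj(e^u)$. The function $\phi(t)=\ldet M(e^{tu})$ is polynomial in each weight, and $\phi'(0)=\sdiv(u)$. By the second chain rule, $\phi(t+t')=\phi(t)+e^{tu}\phi(t')$. Hence $\phi'(t)=e^{tu}\sdiv(u)$, and integration from $0$ to $1$ gives the claim.
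\end{proof}

Put $T=T(\theta,\mathcal{C})$. The matrix $M(\texp,\mathcal{C})$ is diagonal with entries $(e^w-1)/w$, so part (2) gives
\[
T=\sj(F)+F(\mathbf{r})+\textstyle\sum_j|r(z_j)|.
\]
The remaining terms of $\kappa^\fr$ lie in $H$. For every framing, therefore,
\begin{equation}\label{eq:compare}
\kappa^\fr(\tilde F)-T\in H+\cZ.
\end{equation}

We now add a strand $\bullet$, by doubling $*$ in $p$ to get $p'=(\ell)((\bullet\,*)\,0)$. Apply Lemma \ref{lem:kernel} to $p'$, with $\bullet$ as an additional puncture, and mark the resulting objects with a prime. Thus $L'$ has one more generator $z=t_{\bullet*}$, and we have an isomorphism $\theta'\colon\widehat{\KK\pi'}\to A'$.

Let $\mathcal{C}'$ be a free basis of $\pi'$ consisting of lifts of the members of $\mathcal{C}$, followed by $\sigma_{\bullet*}$. Put $T'=T(\theta',\mathcal{C}')$. By (A2), setting $z=0$ in $\theta'$ gives $\theta\circ\varepsilon^\bullet$, and by (A3), $\theta'(\sigma_{\bullet*})=e^z$. So $M(\theta',\mathcal{C}')|_{z=0}$ is block triangular with diagonal blocks $M(\theta,\mathcal{C})$ and $1$. Hence
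\begin{equation}\label{eq:restrict}
T'|_{z=0}=T.
\end{equation}

The Lie algebra $\ft'=\ft_{I\sqcup\{\bullet\}}$ acts on $L'=\fk'/\KK t_{**}$ by the adjoint action. For distinct $i,j\in\{1,\dots,n,\bullet\}$, and with $z_\bullet=z$, the defining relations give
\begin{equation}\label{eq:action}
\begin{aligned}
x_\bullet^a&\colon\ y_a\mapsto z,& z&\mapsto[z,x_a],\\
y_\bullet^a&\colon\ x_a\mapsto -z,& z&\mapsto[z,y_a],\\
t_{ij}&\colon\ z_i\mapsto[z_i,z_j],& z_j&\mapsto[z_j,z_i].
\end{aligned}
\end{equation}
In each line the other generators of $L'$ are sent to zero.

\begin{lemma}\label{lem:invariant}
For $m\geq2$, the element $T'_m$ is annihilated by $\ft'$.
\end{lemma}

\begin{proof}
We first show that $\sdiv(\ad X)\in H'$ for all $X\in\ft'$. By the cocycle identity, such $X$ form a closed Lie subalgebra. It contains the generators of weight $1$, since $|A'|_1\subset H'$, and it contains the central elements $t_{ii}$. It contains $t_{ij}$ for distinct $i,j\neq0$, since these send each generator of $L'$ to zero or to a bracket of two generators. By \eqref{eq:surface}, the remaining generators $t_{i0}$ are Lie polynomials in those already listed. This proves the assertion, and so $\sj(e^{\ad X})\in H'$.

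Now take $b\in B_{p'}$, and let $\Psi_b\in\Aut^+(L')$ be conjugation by $\vec Z(b)$. Then $\Psi_b\theta'(\alpha)=\theta'(b\alpha b^{-1})$ for $\alpha\in\pi'$, and $b\,\mathcal{C}'b^{-1}$ is another free basis of $\pi'$. Modulo $H'$, Lemma \ref{lem:torsion} gives
\[
\Psi_bT'\equiv T(\Psi_b\theta',\mathcal{C}')=T(\theta',b\,\mathcal{C}'b^{-1})\equiv T'.
\]
By (A1), the elements $\vec Z(b)-1$ span a dense subspace of the augmentation ideal of $U(\ft')$. Hence $X\cdot T'\in H'$ for all $X\in\ft'$. If $X$ is homogeneous and $m\geq2$, then $X\cdot T'_m$ is a component of $X\cdot T'$ of weight at least $3$. It vanishes because $H'$ lies in weights $1$ and $2$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $S'\in|A'|_m$, with $m\geq2$, be annihilated by all $x_\bullet^a$, $y_\bullet^a$ and $t_{\bullet j}$. Then $S=S'|_{z=0}$ lies in $\cZ$.
\end{lemma}

\begin{proof}
We may assume $L\neq0$. We use the cyclic derivatives
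\[
\partial_w|w_1\cdots w_k|=\textstyle\sum_{i:\,w_i=w}w_{i+1}\cdots w_kw_1\cdots w_{i-1}.
\]
A derivation $u$ acts by $u(S)=\sum_w|u(w)\,\partial_wS|$. Directly from the definition,
\begin{equation}\label{eq:euler}
\textstyle\sum_w[w,\partial_wS]=0,\qquad\sum_w\mathrm{wt}(w)\,|w\,\partial_wS|=mS.
\end{equation}
Write $S'=S+|zh|+O(z^2)$, where $h\in A_{m-2}$ is uniquely determined. Apply $x_\bullet^a$, $y_\bullet^a$ and $t_{\bullet j}$ by \eqref{eq:action}, and keep the terms linear in $z$. Since $|[z,w]h|=|z[w,h]|$, we get
\begin{equation}\label{eq:first}
\partial_{y_a}S=[h,x_a],\qquad\partial_{x_a}S=[y_a,h],\qquad[z_j,\partial_{z_j}S-h]=0.
\end{equation}
Substituting \eqref{eq:first} into the two identities \eqref{eq:euler} gives
\[
[\omega,h]=0,\qquad mS=2|\omega h|+2\textstyle\sum_j|z_j(\partial_{z_j}S-h)|.
\]

It remains to recall that a homogeneous $P\in A$ commuting with $c\in\{\omega,z_1,\dots,z_n\}$ is a polynomial in $c$. This is clear in weight $0$. In weight $1$ we have $P=0$, since commuting elements of a free Lie algebra are proportional. In weight $\geq2$, choose a word occurring in $c$ and compare the terms of $cP=Pc$ that begin with it. This gives $P=P'c$, where $P'$ again commutes with $c$, and we conclude by induction. Therefore $h\in\KK[\omega]$ and $\partial_{z_j}S-h\in\KK[z_j]$, so $S\in\cZ$.
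\end{proof}

\begin{proposition}\label{prop:high}
For every framing and every $m\geq2$, we have $\kappa^\fr(\tilde F)_m\in\cZ$.
\end{proposition}

\begin{proof}
The last two lemmas and \eqref{eq:restrict} give $T_m\in\cZ$. Now use \eqref{eq:compare} and the inclusion $H_m\subset\cZ$.
\end{proof}

\section{Computation with the Associated Framing}\label{sec:framing}

Only the weight $1$ part of (KVII) is left, and this is where the choice $\fr=\fr_{\vec Z,f}$ matters. Let $\langle\,,\rangle$ be the symplectic form on $V$ with $\langle x_a,y_b\rangle=\delta_{ab}$ and $\langle x_a,x_b\rangle=\langle y_a,y_b\rangle=0$. Define linear maps $\chi\colon A_2\to\KK$ and $\chi\colon A_3\to V$ by
\[
\chi(vv')=\langle v,v'\rangle,\qquad\chi(z_j)=f_j,\qquad\chi(Pv)=\chi(P)v,\qquad\chi(vz_j)=0,
\]
where $v,v'\in V$ and $P\in A_2$.

\begin{lemma}\label{lem:simple}
If $\gamma$ is a clockwise simple loop, then $\chi\big((\log\theta(\gamma))_2\big)=\rot(\gamma)+1$.
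\end{lemma}

\begin{proof}
We work modulo weight $\geq3$. Write
\[
\log\vec Z(\vec\gamma)=v+Q+\textstyle\sum_j\mu_jz_j+\lambda t_{**},\qquad v\in V,\quad Q\in[V,V].
\]
Then $\rot(\gamma)=\sum_jf_j\mu_j-2\lambda$, so we must show that $\chi(Q)+2\lambda=1$. Denote the right-hand side by $X^*$, and let $X^\bullet$ be the same expression with the index $*$ replaced by $\bullet$.

Let $\Delta$ be the doubling of $*$ into $(\bullet\,*)$. Since $\gamma$ is clockwise, its neighbourhood can be identified with a punctured planar disk in which $\gamma$ runs clockwise around the puncture, with $0$ just outside the disk. Put the puncture, $\bullet$, $*$ and $0$ in a row, and let $\tau_1,\tau_2$ be the clockwise half twists of the first three. Before doubling, $\vec\gamma$ is the full twist of $*$ with the puncture, multiplied by $\rho_*$. The braid relation then gives
\[
\Delta(\vec\gamma)=\tau_1\tau_2^2\tau_1\cdot\sigma_{\bullet*}\rho_\bullet\rho_*
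=(\tau_2^{-1}\tau_1^2\tau_2\,\rho_*)\,(\tau_1^2\rho_\bullet)\,\sigma_{\bullet*}.
\]
In each of the two bracketed factors, one of $*,\bullet$ runs along $\vec\gamma$ while the other waits next to $0$. Up to relabelling and conjugation by a braid in $D$, such a factor is $\vec\gamma$ with the strand $0$ doubled. By (A3) the conjugation has no effect modulo weight $\geq3$. By (A2), the two factors are therefore sent to $e^{X^*}$ and $e^{X^\bullet}$, as these expressions do not involve the index $0$.

The relations of $\ft'$ give $[v_1^*,v_2^\bullet]=[v_1^\bullet,v_2^*]=\langle v_1,v_2\rangle t_{\bullet*}$ for $v_1,v_2\in V$. In particular $[v^*,v^\bullet]=0$, so
\[
\log\vec Z(\Delta\vec\gamma)=X^*+X^\bullet+t_{\bullet*}.
\]
The same relations, together with $\chi([v_1,v_2])=2\langle v_1,v_2\rangle$, give
\[
\Delta(X^*)=X^*+X^\bullet+(\chi(Q)+2\lambda)\,t_{\bullet*}.
\]
The two expressions agree by (A2), and $t_{\bullet*}\neq0$ by Lemma \ref{lem:kernel}. This proves the claim.
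\end{proof}

Let $u$ and $v_j$ be the weight $1$ parts of $\log F$ and $\log g_j$, so that $u(z_j)=[z_j,v_j]$. The weight $2$ parts of $\log\theta(\alpha_a)$, $\log\theta(\beta_a)$ and $\log\theta(\gamma_j)$ are $u(x_a)$, $u(y_a)$ and $z_j$. Applying the lemma to $\alpha_a$, $\beta_a^{-1}$ and $\gamma_j$, we obtain
\begin{equation}\label{eq:rot}
\chi(u(x_a))=\rot(\alpha_a)+1,\qquad\chi(u(y_a))=\rot(\beta_a)-1,\qquad f_j=c_j+1.
\end{equation}

\begin{proposition}\label{prop:low}
For $\fr=\fr_{\vec Z,f}$, we have $\kappa^\fr(\tilde F)_1=0$.
\end{proposition}

\begin{proof}
The weight $3$ part of (KVI) reads
\begin{equation}\label{eq:three}
u(\omega)+\tfrac12\textstyle\sum_a[x_a+y_a,[x_a,y_a]]=0.
\end{equation}
We apply $\chi$ to it. For $P\in L_2$, checking on $P=z_j$ and $P=[v,v']$ gives
\[
\chi([P,y_a])=\chi(P)y_a-d_{x_a}P,\qquad\chi([x_a,P])=-\chi(P)x_a-d_{y_a}P.
\]
Also $\chi([z_j,v_j])=f_jv_j=c_jv_j-d_{z_j}[z_j,v_j]$. Adding these up and using \eqref{eq:rot}, we get
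\[
\chi(u(\omega))=\mathbf{p}^\fr+\textstyle\sum_a(x_a+y_a)-\sdiv(u)+\sum_jc_jv_j.
\]
The same formulae with $P=[x_a,y_a]$ show that $\chi$ sends the second term of \eqref{eq:three} to $-\frac32\sum_a(x_a+y_a)$. Hence
\[
\sdiv(u)-\textstyle\sum_jc_jv_j+\tfrac12\sum_a(x_a+y_a)-\mathbf{p}^\fr=0.
\]
Since $r(s)=s/2+O(s^2)$, the left-hand side is $\kappa^\fr(\tilde F)_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We checked (KVI) in Section \ref{sec:main}. The element $\kappa^\fr(\tilde F)$ has no constant term, so (KVII) follows from Propositions \ref{prop:high} and \ref{prop:low}. Theorem \ref{thm:akkn} then applies to $\theta=F\circ\texp$.
\end{proof}

\section{Equivariance and Genus One}\label{sec:cons}

Let $\widehat{\mathbf{GT}}{}'_g$ be the group of object-preserving automorphisms of $(\widehat{\KK\mathbf{PaB}}{}^f,\widehat{\KK\mathbf{PaB}}{}^f_g)$ with coupling constant $1$ whose associated graded is the identity. It acts on $\Ass'_g$ by precomposition. As in \cite{tan}, we assume that $\Ass'_g$ is non-empty.

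An element $\Gamma$ commutes with $\varepsilon^*$ and fixes $\rho_*$ and the twists $\sigma_{ij}$. It therefore restricts to an automorphism of $\widehat{\vec\pi}$, and $\Gamma(\delta_j)=\delta_jk_j$ for some $k_j\in\widehat{\vec\pi}$. Passing to $\widehat\pi$ and transporting by $\texp$ turns $(\Gamma;k_1,\dots,k_n)$ into an element $\tilde G\in\tAut^+(L)$ with $G(\xi)=\xi$. Put
\[
(\fr,\tilde F)\cdot\Gamma=(\fr\circ\Gamma,\tilde F\tilde G).
\]

\begin{theorem}\label{thm:equiv}
This defines an action of $\widehat{\mathbf{GT}}{}'_g$ on $\SolKV_{g,n+1}$ for which $\tilde I^f_{g,n+1}$ is equivariant.
\end{theorem}

\begin{proof}
By construction, the formula is a right action on all pairs $(\fr,\tilde F)$. It preserves (KVI) and satisfies $\tilde I^f_{g,n+1}(\vec Z\Gamma)=\tilde I^f_{g,n+1}(\vec Z)\cdot\Gamma$. We show that it preserves (KVII).

The framings $\fr$ and $\fr\circ\Gamma$ have the same numbers $c_j$, so the cocycle identity gives
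\[
\kappa^{\fr\circ\Gamma}(\tilde F\tilde G)=\kappa^\fr(\tilde F)+F(E^\fr),\qquad E^\fr=\kappa^{\fr\circ\Gamma}(\tilde G)-\mathbf{r}+\mathbf{p}^\fr.
\]
Let $\cZ_\xi$ be defined like $\cZ$, with $\xi$ in place of $\omega$. Any solution of (KVI) maps $\cZ_\xi$ onto $\cZ$, so it suffices to prove $E^\fr\in\cZ_\xi$. For $\fr=\fr_{\vec Z,f}$, this follows from Theorem \ref{thm:main} applied to $\vec Z$ and $\vec Z\Gamma$.

By \eqref{eq:rot}, every framing has the form $\fr_{\vec Z,f}+\eta$ with $f\in\KK^n$ and $\eta\in H^1(\Sigma_g;\KK)$. Since $\eta\circ\Gamma=\eta$, adding $\eta$ changes $\mathbf{p}^\fr$ and $\mathbf{p}^{\fr\circ\Gamma}$ by the same $v\in V$. It thus changes $E^\fr$ by $|v-G(v)|$, which is a linear combination of the $|z_j|$ and lies in $\cZ_\xi$.
\end{proof}

\begin{theorem}\label{thm:torus}
For $g=1$, the framing $\fr_{\vec Z,f}$ agrees outside $D$ with a constant vector field on the flat torus.
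\end{theorem}

\begin{proof}
We must show that the two standard curves outside $D$ have rotation number $0$. If $n=0$, then $u(x_1)$ and $u(y_1)$ are multiples of $[x_1,y_1]$, and \eqref{eq:three} forces $u(x_1)=-u(y_1)=\frac12[x_1,y_1]$. By \eqref{eq:rot}, $\rot(\alpha_1)=\rot(\beta_1)=0$.

For general $n$, the two curves are obtained from these by substituting $(\ell)\,0$ for the strand $0$ and conjugating by a braid in $D$. By (A2) and (A3), the expressions for $\log\vec Z$ are unchanged in weights $\leq2$. They contain no $z_j$, so their images under $\varphi_f$ remain $0$.
\end{proof}

\section{Proof of Lemma \ref{lem:kernel}}\label{sec:proof}

All objects labelled by $I$ are isomorphic, so we may take $q=p$. Put $B=B_p$ and $\bar B=B_{\varepsilon^*(p)}$.

\medskip
\noindent\textit{The Lie algebra.} Let $\mathfrak{u}\subset\ft_I$ be the closed subalgebra generated by the generators that carry the index $*$. By the defining relations, the bracket of one of these with a generator not carrying $*$ is $0$, or $\pm t_{i*}$, or one of
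\[
[x_i^a,t_{i*}]=[t_{i*},x_*^a],\qquad[y_i^a,t_{i*}]=[t_{i*},y_*^a],\qquad[t_{ij},t_{i*}]=[t_{i*},t_{j*}].
\]
So $\mathfrak{u}$ is an ideal. Setting its generators to zero leaves the presentation of $\ft_{I\setminus\{*\}}$, hence $\mathfrak{u}=\fk$. The generator $t_{0*}$ is redundant by \eqref{eq:surface}. Therefore the map $L\oplus\KK t_{**}\to\fk$ is surjective.

\medskip
\noindent\textit{The group.} Forgetting $*$ is a fibration of framed configuration spaces \cite{fn}, whose fibre is the unit tangent bundle of the punctured surface. Doubling the framed point $0$ gives a section. Hence $B=\vec\pi\rtimes\bar B$. Malcev completion is right exact, so $\widehat{\vec\pi}$ maps onto the kernel of $\widehat B\to\widehat{\bar B}$. We show that this map is injective.

Let $W\subset H_1(\vec\pi;\KK)$ be spanned by $\rho_*$ and the small loops around the punctures. The quotient by $W$ is $H_1(\Sigma_g;\KK)$. A pure braid acts on $\vec\pi$ through a diffeomorphism of $\Sigma_g$ that fixes the punctures and is isotopic to the identity. So it acts trivially on $W$ and on the quotient. Let $\mathcal{U}$ be the group of all automorphisms of $\widehat{\vec\pi}$ with these two properties. It acts unipotently on the abelianisation, hence on every nilpotent quotient, so $\widehat{\vec\pi}\rtimes\mathcal{U}$ is pro-unipotent. The homomorphism $B\to\widehat{\vec\pi}\rtimes\mathcal{U}$ therefore extends to $\widehat B$. Its composite with $\widehat{\vec\pi}\to\widehat B$ is the inclusion of the first factor, which proves injectivity.

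\medskip
\noindent\textit{Comparison.} By (A1) and (A2), $\vec Z$ identifies the kernels of $\varepsilon^*$ on the two sides. Thus $\widehat{\vec\pi}\cong\exp\fk$, which is (2). Since $\vec\pi\cong\pi\times\mathbb{Z}$ and $\vec Z(\rho_*)=e^{t_{**}/2}$, it follows that $t_{**}\neq0$ and that $\fk/\KK t_{**}$ is a completed free Lie algebra of rank $2g+n$. The surjection $L\to\fk/\KK t_{**}$ is then bijective on each nilpotent quotient, by a count of dimensions, and so it is an isomorphism. This proves (1).\qed

\end{document}
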